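\documentclass{amsart}

\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\e}{\varepsilon}
\newcommand{\wh}{\widehat}
\newcommand{\wa}{e^{it\sqrt{-\Delta}}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title[Divergence sets of the wave equation]{Lower and upper bounds for divergence sets of the wave equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By fattening a lattice example of intermediate dimension, we disprove the conjecture of Barcel\'o, Bennett, Carbery and Rogers on divergence sets of the wave equation in all dimensions $d\geq 6$. We also prove an upper bound that gives the conjectured value near regularity $1/2$ in every dimension, and that matches the examples up to $O(d^{-2})$ for fixed regularity.
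\end{abstract}

\maketitle

\section{Introduction}

\noindent Fix $\psi\in C_c^\infty(\R^d)$ equal to $1$ near the origin. For $f\in H^s(\R^d)$, put
\[
\wa f(x)=\lim_{k\to\infty}(2\pi)^{-d}\int e^{i(x\cdot\xi+t|\xi|)}\psi(2^{-k}\xi)\wh f(\xi)\,d\xi
\]
wherever the limit exists, and take the case $t=0$ as the definition of $f(x)$. The \emph{divergence set} of $f$ is the set of $x$ for which it is not true that $\wa f(x)\to f(x)$ as $t\downarrow0$. We study $\cD_d(s)$, the supremum of the Hausdorff dimensions of these sets over all $f\in H^s(\R^d)$. The range of interest is $\frac12<s\leq\frac d2$.

Throughout, $A\lesssim B$ stands for $A\leq CB$, with $C$ depending only on $d$ and on fixed exponents. The notation $A\lessapprox B$ allows an extra factor $C_\e R^\e$ for each $\e>0$.

The problem goes back to Barcel\'o--Bennett--Carbery--Rogers \cite{BBCR}. Their conjecture, as formulated in \cite[Conjecture 1.1]{HKL}, is that for $d\geq3$,
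\begin{equation}\label{conj}
\cD_d(s)=\max\{d+2-4s,\ d-2s\}=d+1-2s-\min\{2s-1,\,1\}.
\end{equation}
This holds for $s\geq\frac{d+1}4$ \cite{BBCR}. Luc\`a--Rogers \cite{LR} showed that $\cD_d(1)<d-1$. Ham--Ko--Lee \cite{HKL}, using the fractal Strichartz estimates of Cho--Ham--Lee \cite{CHL} and Harris \cite{H1}, proved \eqref{conj} for $d=3$ and obtained
\begin{equation}\label{HKL}
\cD_d(s)\leq d+1-2s-\frac{2s-1}{d-2},\qquad \frac12<s\leq\frac d4 .
\end{equation}
For the most recent progress, see Du--Harris--Li \cite{DHL}. To our knowledge, the value of $\cD_d(s)$ was not known for any $s\in(\frac12,\frac d4]$ when $d\geq5$, and was known in this range only close to $\frac12$ when $d=4$.

We show that \eqref{conj} is correct near $s=\frac12$ but false in general. The failure comes from the following lower bound.

\begin{theorem}\label{thm-low}
Let $s>\frac12$ and let $m$ be an integer with $1\leq m\leq d-3$. If
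\[
\kappa_m(s):=\max\Big\{\frac{2s}{d-m},\ \frac{4s-m}{d-m-1}\Big\}<1,
\]
then $\cD_d(s)\geq d+1-2s-\kappa_m(s)$.
\end{theorem}

The idea behind Theorem \ref{thm-low} is due to Du--Kim--Wang--Zhang \cite{DKWZ}, who placed Bourgain's example \cite{B} in a space of lower dimension and filled the remaining directions with a wave packet. We do the same with the lattice points on a light cone in $\R^{d+1-m}$. Du \cite{Du} used this device on spheres and paraboloids, starting in the spherical case from the lattice example of \cite{LR}, and our single-scale computation follows hers. Eceizabarrena--Ponce-Vanegas \cite{EP} used it for Schr\"odinger divergence sets. We claim no novelty for the fact that lattices obstruct weighted $L^2$ estimates on the cone; see \cite{H1,H2}. Theorem \ref{thm-low} produces actual divergence: the solution is unbounded as $t\downarrow 0$ on a set of nearly the stated dimension.

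Our second result shows that these examples are close to optimal.

\begin{theorem}\label{thm-up}
Let $d\geq3$ and $\frac12<s\leq\frac d2$. Then
\[
\cD_d(s)\leq d+1-2s-\min\Big\{2s-1,\ \frac{2s}d\Big\}.
\]
\end{theorem}

This improves \eqref{HKL} for every $\frac12<s<\frac d4$ when $d\geq4$. We collect the consequences for the conjecture.

\begin{corollary}\label{cor}
\begin{enumerate}
\item[(a)] If $d\geq3$ and $\frac12<s\leq\frac d{2(d-1)}$, then $\cD_d(s)=d+2-4s$.
\item[(b)] If $d\geq6$ and $\frac{d-2}{2(d-3)}<s<\frac{d-1}4$, then \eqref{conj} is false.
\item[(c)] If $\frac d{2(d-1)}\leq s\leq\frac{d-3}4$, then
\[
d+1-2s-\frac{2s}{d-2s-2}\leq\cD_d(s)\leq d+1-2s-\frac{2s}d .
\]
\end{enumerate}
\end{corollary}

\begin{remark}
By (c), for each fixed $s>\frac12$,
\[
\cD_d(s)=d+1-2s-\frac{2s}d+O_s(d^{-2}).
\]
The fattening is needed to see the term $2s/d$, since the formula for $\kappa_m$ gives $4s/(d-1)$ at $m=0$. For data of finite energy and $d\geq6$, the choice $m=3$ gives
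\[
d-1-\frac2{d-3}\leq\cD_d(1)\leq d-1-\frac2d,
\]
whereas \eqref{conj} predicts $d-2$.
\end{remark}

The proof of Theorem \ref{thm-up} rests on the broad--narrow method of Bourgain--Guth \cite{BG} and on the induction of Du--Zhang \cite{DZ}, which was adapted to the cone in \cite{H1}. The additional step is a stratification by intermediate dimension that depends only on the measure. At each point, the directions in which planks carry too much mass lie near a few subspaces of dimension $j$. For these directions we use $j$-dimensional decoupling. For the others the measure obeys a stronger non-concentration condition, which survives Lorentz rescaling, and we continue with $j+1$ in place of $j$.

We do not determine $\cD_d(s)$ exactly for $\frac d{2(d-1)}<s<\frac{d+1}4$. In particular, we do not decide whether \eqref{conj} holds in that range when $d=4,5$.

\section{An example that proves Theorem \ref{thm-low}}

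Let $0<\alpha<d$ and $s_0>\frac{d-\alpha}2$. An \emph{$(\alpha,s_0)$-example} consists, for each large $R$, of a measure $v$ on $B^{d+1}(0,CR)$ and finitely many $F_y\in L^2(\R^d)$ with $\supp\wh{F_y}\subset B^d(0,C)$, such that
\begin{gather}
v(\R^{d+1})\gtrsim R^\alpha,\qquad v(B(z,r))\lesssim r^\alpha\quad\text{for all } z \text{ and all } r\geq1,\label{ex1}\\
\max_y|\wa F_y(x)|\geq1\quad\text{whenever }\dist((x,t),\supp v)\leq c,\label{ex2}\\
\sum_y\|F_y\|_2^2\lessapprox R^{d-2s_0}.\label{ex3}
\end{gather}
The constants $c,C>0$ do not depend on $R$. Theorem \ref{thm-low} will follow from the next two propositions. Part (ii) of the first is the Knapp example of \cite{BBCR,HKL}, which we need for Corollary \ref{cor}(a).

\begin{proposition}\label{prop-ex}
Let $0<\alpha<d$ and $\eta=d+1-\alpha$.
\begin{enumerate}
\item[(i)] If $1\leq m\leq d-3$ and $\kappa:=\frac{\max\{\eta,\,2\eta-m\}}{d+1-m}<1$, there is an $(\alpha,\frac{\eta-\kappa}2)$-example.
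\item[(ii)] If $d\geq3$ and $\eta<3$, there is an $(\alpha,\frac{\eta+1}4)$-example.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Put $j=d+1-m\geq4$ and $q=R^{\kappa/2}$. Split $x=(x',x'')$ and $\xi=(\xi',\xi'')$ according to $\R^d=\R^{j-1}\times\R^m$. Let
\[
\Gamma=\big\{\xi'\in\R^{j-1}:\tfrac12\leq|\xi'|\leq j,\ (\xi',|\xi'|)\in(2q)^{-1}\Z^j\big\}.
\]
To count $\Gamma$, take a prime $p\equiv1\pmod4$ in $[q,2q]$ and $k\in\{0,\dots,p-1\}^{j-2}$ with $p\mid|k|^2$. The vector $\xi'=(2q)^{-1}(2k,\,p-|k|^2/p)$ has length $(2q)^{-1}(p+|k|^2/p)$. It therefore belongs to $\Gamma$, and it determines $(p,k)$. Modulo $p$, the form $k_1^2+k_2^2$ is a product of two independent linear forms, so each $p$ admits at least $(p-1)p^{j-4}$ vectors $k$. Hence $\#\Gamma\gtrsim q^{j-2}/\log q$.

For a small constant $c$, fatten $\Gamma$ to
\[
\Omega=\{\xi:\dist(\xi',\Gamma)\leq cR^{-1},\ |\xi''|\leq cR^{-1/2}\}.
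\]
Then $|\Omega|\sim\#\Gamma\cdot R^{-(j-1)-m/2}$. If $\xi\in\Omega$ and $\xi_0'\in\Gamma$ is nearest to $\xi'$, then $|\xi|=|\xi'_0|+O(c/R)$. Let $X_0=4\pi q\Z^j\cap B^j(0,R)$. If $(x',t)$ is within $c$ of a point $(x_0',t_0)\in X_0$ and $|x''|\leq2R^{1/2}$, then
\[
x\cdot\xi+t|\xi|=x_0'\cdot\xi_0'+t_0|\xi_0'|+O(c)\in2\pi\Z+O(c).
\]
Define $F$ by $\wh F=2(2\pi)^d|\Omega|^{-1}1_\Omega$. Then $|\wa F(x)|\geq1$ at all such points, and
\[
\|F\|_2^2\lessapprox R^{j-1+m/2}q^{2-j}.
\]

Define $L$ by $(R/L)^m=R^{(m+j\kappa)/2-\eta}$. Since $2\eta-m\leq j\kappa\leq2\eta$, we have $R^{1/2}\leq L\leq R$. For $y\in L\Z^m\cap B^m(0,R)$, set $F_y(x)=F(x',x''-y)$. Let $v$ be the product of counting measure on $X_0$, in the variables $(x',t)$, with $\sum_y1_{B(y,R^{1/2})}(x'')\,dx''$. Then \eqref{ex2} holds, and
\[
\sum_y\|F_y\|_2^2\lessapprox(R/L)^mR^{j-1+m/2}q^{2-j}=R^{d-\eta+\kappa},
\]
which is \eqref{ex3}. The total mass of $v$ is comparable to $(R/q)^jR^{m/2}(R/L)^m=R^\alpha$. For $1\leq r\leq R$,
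\[
v(B(z,r))\lesssim\Phi(r):=\max\{1,r/q\}^j\,\min\{r,R^{1/2}\}^m\,\max\{1,r/L\}^m.
\]
We have $\Phi(1)=1$, $\Phi(R^{1/2})=R^{(d+1-j\kappa)/2}\leq R^{\alpha/2}$ and $\Phi(R)=R^\alpha$. Moreover, $\log\Phi$ is a convex function of $\log r$ on each of the intervals $[1,R^{1/2}]$ and $[R^{1/2},R]$. Thus $\Phi(r)\leq r^\alpha$, and \eqref{ex1} follows.

(ii) Now write $x=(x_1,x'')\in\R\times\R^{d-1}$, let $\Omega=[1,2]\times B^{d-1}(0,cR^{-1/2})$, and define $F$ as before. The phase is $O(c)$ when $|x_1+t|\leq2c$, $|t|\leq2R$ and $|x''|\leq2R^{1/2}$. Also $\|F\|_2^2\sim R^{(d-1)/2}$. Use the translates of $F$ by $y\in L\Z^{d-1}\cap B^{d-1}(0,R)$, where $(R/L)^{d-1}=R^{(\alpha-1)/2}$. Let $v$ be $R^{(\alpha-d)/2}$ times the product of length on $\{x_1=-t,\ |t|\leq R\}$ with $\sum_y1_{B(y,R^{1/2})}(x'')\,dx''$. The convexity argument applies to
\[
\Phi(r)=R^{(\alpha-d)/2}\,r\,\min\{r,R^{1/2}\}^{d-1}\max\{1,r/L\}^{d-1}
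\]
and gives \eqref{ex1}. Finally, $\sum_y\|F_y\|_2^2\lesssim R^{(d+\alpha-2)/2}=R^{d-(\eta+1)/2}$.
\end{proof}

\begin{proposition}\label{prop-div}
If an $(\alpha,s_0)$-example exists, then $\cD_d(s)\geq\alpha$ for all $s<s_0$.
\end{proposition}

\begin{proof}
Since $\cD_d$ is non-increasing, we may assume $s>\frac{d-\alpha}2$. Take any $\beta<\beta'<\alpha$ with $s>\frac{d-\beta}2$. It suffices to show $\cD_d(s)\geq\beta$.

\emph{Step 1: projection to $\R^d$.} We use Kaufman's averaging argument \cite{K}; compare \cite{H2}, where maximal inequalities are related to conical averages. Average $v$ over translations by $B(0,c/2)$, shrink space-time by the factor $R$, and normalize. This gives a probability measure $\nu$ on a bounded set, with $\nu(B(z,r))\lesssim r^\alpha$ for all $r>0$. Shrink the solutions in the same way.

For $w\in\R^d$, let $\pi_w(x,t)=x-tw$. As $\beta'<d$, we have $\int_{|w|\leq1/2}|\pi_wz|^{-\beta'}dw\lesssim|z|^{-\beta'}$. So for some $|w|\leq\frac12$,
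\[
\iint|\pi_w(z-z')|^{-\beta'}d\nu(z)\,d\nu(z')\lesssim1.
\]
Let $\Lambda$ be the Lorentz boost sending $(w,1)$ to the time axis. The spatial part of $\Lambda z$ is $A\pi_wz$, where $\|A\|,\|A^{-1}\|\lesssim1$. Boosts preserve the forward cone and the measure $d\xi/|\xi|$, and $\Lambda$ changes $|\xi|$ by a bounded factor. Hence composition with $\Lambda^{-1}$ takes half-waves to half-waves, changing the $L^2$ norm of the data and the size of the frequencies by bounded factors.

After this change of variables, the spatial projection of $\nu$ has bounded $\beta'$-energy. Restrict the projection to the set where its $\beta'$-potential is at most twice its energy, and normalize. The resulting measure gives mass $O(r^{\beta'})$ to every ball of radius $r$. Tile $\R^d$ by cubes whose side is a small multiple of $1/R$. For each cube of positive mass, choose a point of $\supp\nu$ above it.

After a bounded dilation and a translation, we have the following for every large $R$. There are closed cubes $I\subset[0,1]^d$ of side $\delta\sim1/R$ with disjoint interiors, weights $p_I$ of sum $1$, times $t_I\in(0,1)$, and finitely many $f_y$ with compact Fourier support, such that
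\begin{equation}\label{block}
\sum_{I\cap B(x,r)\neq\emptyset}p_I\leq C_1r^{\beta'}\quad(r\geq\delta),
\qquad
\max_y\big|e^{it_I\sqrt{-\Delta}}f_y\big|\geq1\ \text{ on }I.
\end{equation}
Here $C_1$ is independent of $R$. By \eqref{ex3}, $\sum_y\|f_y\|_{H^s}^2\lessapprox R^{2s-2s_0}$, which tends to $0$.

\emph{Step 2: a Cantor set.} Start from $[0,1]^d$, with $\rho_0=1$. At stage $k$, replace each current cube $a+\rho_{k-1}[0,1]^d$ by the affine copy of the configuration of Step 1 with $R=R_k$, and attach to it the functions $kf_y((x-a)/\rho_{k-1})$. The new cubes have side $\rho_k=\rho_{k-1}\delta_k$. Choose $R_k$ so large that $C_1\delta_k^{\beta'}\leq\delta_k^\beta$, that $\delta_k\le\frac12$, and that the squared $H^s$ norms of all the functions attached at stage $k$ sum to at most $2^{-k}$. List the functions from all stages as $g_1,g_2,\dots$.

Pick a random sequence $\mathbf I=(I_1,I_2,\dots)$ of cubes, independently and according to the weights $p_I$ at each stage. It determines nested cubes, a limit point $x(\mathbf I)$, and times $t_k(\mathbf I)=\rho_{k-1}t_{I_k}\to0$. Let $\mu$ be the law of $x(\mathbf I)$. Each cube of side $\rho_k$ is chosen with probability at most $\rho_k^\beta$. So for $\rho_k\leq r\leq\rho_{k-1}$, \eqref{block} gives
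\[
\mu(B(x,r))\lesssim\rho_{k-1}^\beta(r/\rho_{k-1})^{\beta'}\leq r^\beta .
\]
Moreover, for every $\mathbf I$ and $k$, some $g_l$ has evolution of size at least $k$ at $(x(\mathbf I),t_k(\mathbf I))$.

\emph{Step 3: random signs.} Let $f=\sum_l\pm g_l$ with independent signs. This series converges almost surely in $H^s$. If $h$ has Fourier support in $B(0,N)$, Schur's test gives $\|h\|_{L^2(\mu)}\lesssim N^{(d-\beta)/2}\|h\|_2$. Since $s>\frac{d-\beta}2$, it follows that for each fixed $t$, the limit defining $\wa f(x)$ exists for $\mu$-almost every $x$. Only countably many times occur as $t_k(\mathbf I)$. Thus the values
\[
u_k=e^{it_k(\mathbf I)\sqrt{-\Delta}}f(x(\mathbf I))
\]
all exist, for almost every choice of the signs and of $\mathbf I$.

For fixed $\mathbf I$ and $k$, flipping one suitable sign changes $u_k$ by at least $2k$. Hence $|u_k|\geq k$ with probability at least $\frac12$. So with probability at least $\frac12$, this happens for infinitely many $k$. By Fubini's theorem, there is $f\in H^s$ whose evolution is unbounded as $t\downarrow0$ on a set of positive outer $\mu$-measure. Such a set has dimension at least $\beta$.
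\end{proof}

We can now deduce Theorem \ref{thm-low}. In Proposition \ref{prop-ex}(i), $\kappa$ and $\eta-\kappa$ are continuous and strictly increasing functions of $\eta$. At $\eta=2s+\kappa_m(s)$ we have $\kappa=\kappa_m(s)<1$ and $\eta-\kappa=2s$. For slightly larger $\eta$ we therefore have a $(d+1-\eta,s_0)$-example with $s_0>s$. Proposition \ref{prop-div} gives $\cD_d(s)\geq d+1-\eta$, and we let $\eta$ decrease to $2s+\kappa_m(s)$. In the same way, Proposition \ref{prop-ex}(ii) gives
\begin{equation}\label{knapp}
\cD_d(s)\geq d+2-4s,\qquad\tfrac12<s<1.
\end{equation}

\section{An estimate that proves Theorem \ref{thm-up}}

Let $d\geq3$, $n=d+1$, $0<\alpha\leq d$ and $\eta=n-\alpha\geq1$. We work in null coordinates $z=(z_0,z',z_d)\in\R\times\R^{d-1}\times\R$, and set
\[
\gamma(\omega)=\big(1,\omega,\tfrac12|\omega|^2\big),\qquad
Eg(z)=\int_1^2\!\int_{[0,1]^{d-1}}e^{i\rho z\cdot\gamma(\omega)}g(\rho,\omega)\,d\omega\,d\rho .
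\]
An orthogonal change of variables takes $\{\rho\gamma(\omega)\}$ to a piece of the light cone. Theorem \ref{thm-up} reduces to the following weighted estimate.

\begin{proposition}\label{prop-L2}
Suppose that $v$ is a measure on $B^n(0,R)$ with $v(B(z,r))\leq r^\alpha$ for all $z$ and all $r\geq1$. Then
\[
\int|Eg|^2\,dv\lessapprox R^{1-c_*}\|g\|_2^2,\qquad c_*=\min\Big\{\frac{\eta-1}2,\ \frac\eta n\Big\}.
\]
\end{proposition}

For $2\leq j\leq n$, let $p_j=\frac{2j}{j-2}$, so that $p_2=\infty$. We use two published results.

\smallskip
\noindent\emph{Cone decoupling} (Bourgain--Demeter \cite{BD}). Let $j\geq3$. Suppose that the functions $\wh{G_\iota}$ are supported within $O(\delta^2)$ of the cone $\{(\xi,|\xi|):|\xi|\sim1\}\subset\R^j$, in boundedly overlapping sectors of aperture $O(\delta)$. Then
\[
\Big\|\sum G_\iota\Big\|_{p_j}\leq C_\e\delta^{-\e}\Big(\sum\|G_\iota\|_{p_j}^2\Big)^{1/2}.
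\]

\noindent\emph{Multilinear Kakeya} (Guth \cite{G}, Carbery--Valdimarsson \cite{CV}). Let $2\leq i\leq n$, and let $\mathbb T_1,\dots,\mathbb T_i$ be finite families of tubes of radius $1$ in $\R^n$. Suppose that their unit directions satisfy $|e_1\wedge\dots\wedge e_i|\geq\delta$ for every choice of one tube from each family. Then
\[
\int\prod_{a=1}^i\Big(\sum_{T\in\mathbb T_a}1_T\Big)^{\frac1{i-1}}\lesssim\delta^{-\frac1{i-1}}\prod_{a=1}^i(\#\mathbb T_a)^{\frac1{i-1}}.
\]

\subsection{Planks and rescaling}
All scales below are powers of $2$. A \emph{cap} is a dyadic cube $\tau\subset[0,1]^{d-1}$. If $\tau=\omega_\tau+[0,1/\ell]^{d-1}$, let $g_\tau=g1_{[1,2]\times\tau}$ and
\[
L_\tau z=\big(z\cdot\gamma(\omega_\tau),\ \ell^{-1}(z'+z_d\omega_\tau),\ \ell^{-2}z_d\big).
\]
Then $z\cdot\gamma(\omega_\tau+\omega/\ell)=L_\tau z\cdot\gamma(\omega)$. Consequently $L_{\tau'}L_\tau=L_{\tau''}$, where $\tau''=\omega_\tau+\tau'/\ell$. Also $\|L_\tau\|\lesssim1$ and $\det L_\tau=\ell^{-n}$.

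An \emph{$(r,\ell)$-plank over $\tau$} is the preimage under $L_\tau$ of an axis-parallel cube of side $r$. It lies in a slab $\{|z\cdot\gamma(\omega_\tau)-a|\leq r\}$. It also lies in a tube of radius $O(r\ell)$ and length $O(r\ell^2)$ with direction $J\gamma(\omega_\tau)$, where $J$ is the isometry $J(\zeta_0,\zeta',\zeta_d)=(\zeta_d,-\zeta',\zeta_0)$. The $(r,1)$-planks are just cubes.

Define
\[
\sigma_2=1,\qquad\sigma_j=\frac{\min\{\eta,\,n-j\}}j\quad(3\leq j\leq n),\qquad c_j=\frac{\eta-\sigma_j}j .
\]
We claim that
\begin{equation}\label{cj}
c_j\geq c_*\qquad(2\leq j\leq n).
\end{equation}
This is clear for $j=2$. For $j\geq3$, the inequality $c_j\geq\eta/n$ is equivalent to $\sigma_j\leq\eta(n-j)/n$. That holds for $j=n$. It holds for $3\leq j\leq n-2$, because $j(n-j)\geq n$. It holds for $j=d$ when $\eta\geq1+\frac1d$. In the remaining case, $j=d$ and $\eta<1+\frac1d$, we have $c_d\geq\frac{d-1}{d^2}\geq\frac1{2d}>\frac{\eta-1}2$.

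Fix a large $K$. In expressions $K^C$, the exponent depends only on $d$. The letter $B$ will always denote a dyadic cube of side $K^2$ in $\R^n$, and we write
\[
\|F\|_{p,B}^2=\sum_{k\in\Z^n}(1+|k|)^{-2n}\|F\|_{L^p(B+K^2k)}^2.
\]
Let $\phi_B$ be a Schwartz function adapted to $B$, with $|\phi_B|\geq1$ on $B$ and with Fourier support in $B^n(0,K^{-2})$. By Bernstein's inequality,
\begin{equation}\label{bern}
\|Eg\|_{L^\infty(B)}\lesssim\|\phi_BEg\|_p\lesssim\|Eg\|_{p,B}\qquad(2\leq p\leq\infty).
\end{equation}

For $R\geq K^2$, call an $(r,\ell)$-plank \emph{$R$-admissible} if $r\geq K^2$ and $r\ell^2\leq R$. Let $\mathcal M_j(R)$ be the class of compactly supported measures $v$ that live in a slab $\{a\leq z_d\leq a+R\}$ and satisfy
\begin{equation}\label{class}
v(P)\leq(r\ell)^\alpha\ell^{\sigma_j}
\end{equation}
for all $R$-admissible $(r,\ell)$-planks $P$. Let $M_j(R)$ be the least constant such that
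\[
\sum_Bv(B)^{2/j}\|Eg\|_{L^{p_j}(B)}^2\leq M_j(R)\|g\|_2^2
\]
for all $g$ and all $v\in\mathcal M_j(R)$. Modulating $g$ translates $Eg$, so the same bound holds with $L^{p_j}(B+y)$ in place of $L^{p_j}(B)$, for any fixed $y$. Since $v(B)\leq K^{2\alpha}$, \eqref{bern} and Plancherel's theorem in $(z_0,z')$ give
\begin{equation}\label{base}
M_j(R)\leq K^CR.
\end{equation}

\begin{lemma}\label{lem-scale}
Let $\tau$ be a cap of side $1/\ell$, and let $R\geq K^2\ell^2$. Suppose that $v$ is compactly supported in a slab $\{a\leq z_d\leq a+R\}$ and satisfies \eqref{class} for all $R$-admissible planks over subcaps of $\tau$. Then
\[
\sum_Bv(B)^{2/j}\|Eg_\tau\|_{p_j,B}^2\lesssim\ell^{2(1-c_j)}M_j(R/\ell^2)\|g_\tau\|_2^2.
\]
\end{lemma}

\begin{proof}
By modulation, it is enough to treat $\|Eg_\tau\|_{L^{p_j}(B)}$ in place of $\|Eg_\tau\|_{p_j,B}$. We have $Eg_\tau(z)=\ell^{-(d-1)/2}E\tilde g(L_\tau z)$ with $\|\tilde g\|_2=\|g_\tau\|_2$. By the composition rule, $\tilde v=\ell^{-\alpha-\sigma_j}(L_\tau)_*v$ belongs to $\mathcal M_j(R/\ell^2)$.

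Assign each $B$ to the dyadic cube $B'$ of side $K^2$ that contains the image of its center under $L_\tau$. Then $L_\tau B\subset B'_*$, where $B'_*$ is a union of $O(1)$ fixed lattice translates of $B'$. Since $\frac2j+\frac2{p_j}=1$, H\"older's inequality bounds the contribution of the cubes assigned to $B'$ by
\[
v(L_\tau^{-1}B'_*)^{2/j}\,\|Eg_\tau\|^2_{L^{p_j}(L_\tau^{-1}B'_*)}
=\ell^{\frac{2(\alpha+\sigma_j)}j-(d-1)+\frac{2n}{p_j}}\ \tilde v(B'_*)^{2/j}\,\|E\tilde g\|^2_{L^{p_j}(B'_*)}.
\]
The exponent of $\ell$ equals $2(1-c_j)$. Split both copies of $B'_*$ into their $O(1)$ cubes and sum over $B'$.
\end{proof}

\subsection{Directions near a subspace}
Lemmas of the following kind appear in \cite{OW,H1}. We include a proof.

\begin{lemma}\label{lem-narrow}
Let $2\leq j\leq n$, and let $V\subset\R^n$ be a subspace with $\dim V\leq j$. Let $\mathcal T$ be a set of caps of side $1/K$, each containing a point $\omega$ with $\dist(\gamma(\omega),V)\leq K^{-2}$. Then
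\[
\Big\|\sum_{\tau\in\mathcal T}Eg_\tau\Big\|_{L^{p_j}(B)}^2\leq C_\e K^\e\sum_{\tau\in\mathcal T}\|Eg_\tau\|_{p_j,B}^2.
\]
\end{lemma}

\begin{proof}
We may assume that $\dim V=j$ and $\mathcal T\neq\emptyset$. Pass to the round cone, whose points are multiples of $(e,1)$ with $e\in S^{d-1}$. After a rotation,
\[
\{e\in\R^d:(e,1)\in V\}=\R^{j-1}\times\{a\}.
\]
Each $\tau\in\mathcal T$ contains a direction $e_\tau=(e'_\tau,e''_\tau)$ with $|e''_\tau-a|\lesssim K^{-2}$, and hence $|e_\tau'|^2=1-|a|^2+O(K^{-2})$. If $j=2$, or if $1-|a|^2\leq AK^{-2}$ for a large constant $A$, then $\#\mathcal T=O(1)$ and there is nothing to prove.

Otherwise, put $\varrho=(1-|a|^2)^{1/2}$ and $\delta=(K\varrho)^{-1}$. Define $T:\R^n\to\R^j$ by
\[
T(\xi',\xi'',\lambda)=\big(\xi'/\varrho,\ (\lambda-a\cdot\xi'')/\varrho^2\big).
\]
Let $e$ be a direction of $\tau$, and let $h=e''-a$. Then $|h|\lesssim\varrho\delta$, $|e'_\tau|=\varrho(1+O(\delta^2))$ and $|e'-e'_\tau|\lesssim\varrho\delta$. The identity $|e'|^2=\varrho^2-2a\cdot h-|h|^2$ now gives $|a\cdot h|\lesssim\varrho^2\delta$. We have $T(e,1)=(e'/\varrho,\,1-a\cdot h/\varrho^2)$, and
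\[
\frac{|e'|^2}{\varrho^2}-\Big(1-\frac{a\cdot h}{\varrho^2}\Big)^2=-\frac{|h|^2}{\varrho^2}-\frac{(a\cdot h)^2}{\varrho^4}=O(\delta^2).
\]
Also $\|T\|K^{-2}\lesssim\delta^2$. So $T$ maps the Fourier support of $\phi_BEg_\tau$ into the $O(\delta^2)$-neighborhood of the cone in $\R^j$, at height $\sim1$ and within angle $O(\delta)$ of $e'_\tau/|e'_\tau|$. These sectors overlap boundedly, because a ball of radius $O(1/K)$ contains only $O(1)$ of the points $e_\tau$. Apply cone decoupling on each translate of $T^*\R^j$, integrate over the translates using Minkowski's inequality, and use \eqref{bern}.
\end{proof}

\subsection{The remaining directions}
Let $K_1=K^{2n+1}$, and let $\Theta$ be the set of caps of side $1/K_1$. Call $(\theta_1,\dots,\theta_i)\in\Theta^i$ \emph{transversal} if
\[
|\gamma(\omega_{\theta_1})\wedge\dots\wedge\gamma(\omega_{\theta_i})|\geq K^{-2n}.
\]
The wedge product then has size at least $\frac12K^{-2n}$ for all choices of points $\omega_a\in\theta_a$.

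Call $H\subset\Theta$ \emph{$i$-narrow} if it contains no transversal $i$-tuple. In that case, all the vectors $\gamma(\omega_\theta)$ with $\theta\in H$ lie within $K^{-2}$ of a subspace of dimension at most $i-1$. To see this, select such vectors one at a time, each at distance more than $K^{-2}$ from the span of the earlier ones. The selection must stop before $i$ vectors are chosen.

\begin{lemma}\label{lem-peel}
Let $2\le i\le n$ and $p>1$. Let $\mu$ be a measure on a finite set $X$ that charges every point, with $\mu(X)\leq\mathfrak m$. For each $\theta\in\Theta$, let $\mathcal S_\theta$ be a family of subsets of $X$. Suppose that
\[
\mu(U_1\cap\dots\cap U_i)\leq AN^p
\]
whenever $(\theta_1,\dots,\theta_i)$ is transversal and each $U_a$ is a union of at most $N$ members of $\mathcal S_{\theta_a}$. Then there are $i$-narrow sets $H(x)$, $x\in X$, such that
\[
\mu\{x\in S:\theta\notin H(x)\}\leq C_pK^CA^{1/p}\mathfrak m^{1-1/p}
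\qquad(\theta\in\Theta,\ S\in\mathcal S_\theta).
\]
\end{lemma}

\begin{proof}
We construct sets $X=X_0\supset X_1\supset\cdots$ with $\mu(X_k)\leq2^{-k}\mathfrak m$. Given $X_k$, put
\[
h_k=\big(2A(\#\Theta)^i\big)^{1/p}(2^{-k}\mathfrak m)^{1-1/p}.
\]
For each $\theta$, select members of $\mathcal S_\theta$ one at a time, for as long as some member covers more than $h_k$ of the mass of $X_k$ not yet covered. At most $N=2^{-k}\mathfrak m/h_k$ members are selected. Their union $U_\theta$ satisfies $\mu((S\cap X_k)\setminus U_\theta)\leq h_k$ for all $S\in\mathcal S_\theta$.

Let $X_{k+1}$ be the set of $x\in X_k$ for which $\{\theta:x\in U_\theta\}$ is not $i$-narrow. Then $\mu(X_{k+1})\leq(\#\Theta)^iAN^p=2^{-k-1}\mathfrak m$. For $x\in X_k\setminus X_{k+1}$, define $H(x)=\{\theta:x\in U_\theta\}$. The sets $X_k$ are eventually empty, and the measure in the conclusion is at most $\sum_kh_k$.
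\end{proof}

\begin{lemma}\label{lem-light}
Let $3\leq i\leq n$ and $v\in\mathcal M_{i-1}(R)$. To each $B$ one can assign a union $H(B)$ of $O(\log^2R)$ $i$-narrow sets, with the following property. For $\theta\in\Theta$, let $v_\theta$ be the restriction of $v$ to the cubes $B$ with $\theta\notin H(B)$. Then
\[
v_\theta(P)\leq K^C(r\ell)^\alpha\ell^{\sigma_i}
\]
for every $R$-admissible $(r,\ell)$-plank $P$ over a subcap of $\theta$.
\end{lemma}

\begin{proof}
We use only the case of \eqref{class} that concerns cubes, and we ignore cubes of measure zero. There are $O(\log^2R)$ admissible pairs $(r,\ell)$. It therefore suffices to treat one pair using two $i$-narrow sets for each $B$, and then take the union. Put $b=r\ell$. For $\lambda=1,\frac12,\frac14,\dots$, say that a dyadic cube $Q$ of side $b$ has \emph{type $\lambda$} if $\frac12\lambda b^\alpha<v(Q)\leq\lambda b^\alpha$.

\emph{Slabs.} Fix $Q$ of type $\lambda$, and let $X$ be the set of cubes $B\subset Q$, weighted by $v(B)$. Let $\mathcal S_\theta$ consist of the sets of cubes that meet a slab $\{|z\cdot\gamma(\omega)-a|\leq r\}$, with $\omega\in\theta$ and $a\in\R$. Since $r\geq K^2$, the cubes meeting $i$ transversal slabs lie within $K^Cr$ of an affine plane of dimension $n-i$. They are covered by $K^C\ell^{n-i}$ cubes of side $r$. So Lemma \ref{lem-peel} applies with
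\[
p=i,\qquad A=K^Cr^\alpha\ell^{n-i}=K^Cb^\alpha\ell^{\eta-i},\qquad\mathfrak m=\lambda b^\alpha .
\]
We obtain $i$-narrow sets $H_1(B)$. The cubes $B\subset Q$ that meet a given slab from $\mathcal S_\theta$ and have $\theta\notin H_1(B)$ carry total mass at most
\begin{equation}\label{slab}
K^Cb^\alpha\ell^{\eta/i-1}\lambda^{1-1/i}.
\end{equation}

\emph{Tubes.} Fix $\lambda$ and a dyadic cube $Q^*$ of side $b\ell\leq R$. Let $X$ be the set of cubes $Q\subset Q^*$ of type $\lambda$, with counting measure. Then $\#X\leq2\ell^\alpha/\lambda$. Let $\mathcal S_\theta$ consist of the sets of cubes that meet a tube of radius $Cb$ with direction $J\gamma(\omega)$, $\omega\in\theta$. Enlarge the tubes so that they contain the cubes they meet. Multilinear Kakeya then shows that Lemma \ref{lem-peel} applies with $p=\frac i{i-1}$ and $A=K^C$. We obtain $i$-narrow sets $H_2(Q)$. The number of $Q\in X$ that meet a given tube from $\mathcal S_\theta$ and have $\theta\notin H_2(Q)$ is at most
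\begin{equation}\label{tube}
K^C(\ell^\alpha/\lambda)^{1/i}.
\end{equation}

For $B\subset Q$, take $H_1(B)\cup H_2(Q)$. An $(r,\ell)$-plank $P$ over a subcap of $\theta$ lies in one of the slabs and in one of the tubes above. It meets $O(1)$ cubes $Q^*$ and $O(\ell)$ cubes $Q$. By \eqref{slab} and \eqref{tube},
\begin{align*}
v_\theta(P)&\leq K^Cb^\alpha\ell^{\eta/i-1}\sum_\lambda\lambda^{1-1/i}\min\big\{\ell,\ (\ell^\alpha/\lambda)^{1/i}\big\}\\
&\leq K^Cb^\alpha\min\big\{\ell^{\eta/i},\ \ell^{n/i-1}\big\}=K^Cb^\alpha\ell^{\sigma_i}.
\end{align*}
The sum over $\lambda$ converges because $i\geq3$.
\end{proof}

\subsection{The induction}

\begin{proof}[Proof of Proposition \ref{prop-L2}]
Denote the radius in the proposition by $R_0$. We may assume that $R_0$ is a large power of $2$. Fix small $\delta,\e>0$ and take $K\sim R_0^\delta$. Set $M_{n+1}=0$ and $\Xi=C_\e K^\e\log^2R_0$, with $C_\e$ sufficiently large. We claim that for $2\leq j\leq n$ and $K^2K_1^2\leq R\leq 2R_0$,
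\begin{equation}\label{rec}
M_j(R)\leq\Xi\,K^{2(1-c_j)}M_j(R/K^2)+K^CM_{j+1}(R/K_1^2).
\end{equation}

Let $v\in\mathcal M_j(R)$. If $j<n$, take the sets $H(B)$ from Lemma \ref{lem-light} with $i=j+1$. If $j=n$, take $H(B)=\Theta$. Let $\mathcal T(B)$ be the set of caps of side $1/K$ that contain a member of $H(B)$. It can be partitioned into $O(\log^2R)$ families to which Lemma \ref{lem-narrow} applies. Every other cap of side $1/K$ is a union of caps $\theta\notin H(B)$. By Cauchy--Schwarz,
\[
\|Eg\|_{L^{p_j}(B)}^2\leq C_\e K^\e\log^2R\sum_\tau\|Eg_\tau\|_{p_j,B}^2+K^C\sum_{\theta\notin H(B)}\|Eg_\theta\|_{L^{p_j}(B)}^2,
\]
where $\tau$ now runs over all caps of side $1/K$. Multiply by $v(B)^{2/j}$ and sum over $B$. By Lemma \ref{lem-scale}, the first sum contributes the first term of \eqref{rec}.

The second sum is empty if $j=n$. If $j<n$, then $v(B)\leq K^{2\alpha}$ and \eqref{bern} show that it contributes at most
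\[
K^C\sum_{\theta\in\Theta}\sum_Bv_\theta(B)^{2/(j+1)}\|Eg_\theta\|_{p_{j+1},B}^2.
\]
By Lemma \ref{lem-light}, the measure $K^{-C}v_\theta$ satisfies the hypothesis of Lemma \ref{lem-scale} for the cap $\theta$ and the index $j+1$. This gives the second term, and proves \eqref{rec}.

For $K^2\leq R<K^2K_1^2$, \eqref{base} gives $M_j(R)\leq K^C$. Let $C_0$ exceed this exponent and the one in \eqref{rec}. Recall \eqref{cj} and that $c_*\leq1$. Induction on $R$ then yields
\[
M_j(R)\leq K^{C_0(n-j+1)}(2\Xi)^{\log_KR}R^{1-c_*}\qquad(K^2\leq R\leq2R_0).
\]
Indeed, under the inductive hypothesis each term on the right of \eqref{rec} is at most half of this bound. Since $\log_KR_0\lesssim1/\delta$, we obtain
\[
M_2(2R_0)\leq C_{\delta,\e}\,R_0^{1-c_*+O(\delta+\e)}.
\]

Finally, let $v$ be as in the proposition. An $(r,\ell)$-plank is covered by $O(\ell)$ balls of radius $r\ell$, so a constant multiple of $v$ lies in $\mathcal M_2(2R_0)$. Hence
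\[
\int|Eg|^2dv\leq\sum_Bv(B)\|Eg\|_{L^\infty(B)}^2\lesssim M_2(2R_0)\|g\|_2^2.
\]
As $\delta$ and $\e$ are arbitrary, the proposition follows.
\end{proof}

We turn to Theorem \ref{thm-up}. Take any $\alpha$ with
\[
d+1-2s-\min\{2s-1,\,2s/d\}<\alpha\leq d .
\]
The first inequality says that $\eta<4s-1$ and $\eta<2sn/d$, that is, $\eta-c_*<2s$. Let $f\in H^s$, and let $f_R$, for $R=1,2,4,\dots$, be its Littlewood--Paley pieces defined by $\psi$.

Let $\mu$ be a measure on a unit ball of $\R^d$ with $\mu(B(x,r))\leq r^\alpha$. For any measurable $t(x)\in[0,1]$, the image of $\mu$ under $x\mapsto(x,t(x))$ satisfies the same ball condition in $\R^n$. Dilate by $R$, and split the frequency annulus into $O(1)$ pieces. Up to a rotation and a bounded dilation, the solution on each piece has the form $Eg$. Proposition \ref{prop-L2} therefore gives
\[
\int\sup_{0\leq t\leq1}|\wa f_R|^2\,d\mu\lessapprox R^{d-\alpha}R^{1-c_*}\|f_R\|_2^2\lesssim R^{\eta-c_*-2s}\|f\|_{H^s}^2.
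\]
The piece $R=1$ is bounded trivially. Thus $\sum_R\sup_{0\leq t\leq1}|\wa f_R(x)|$ is finite $\mu$-almost everywhere. By Frostman's lemma, the Borel set on which this sum is infinite has dimension at most $\alpha$. Outside that set, the series for $\wa f(x)$ converges uniformly in $t\in[0,1]$, so its sum is continuous in $t$. Hence $\cD_d(s)\leq\alpha$, which proves Theorem \ref{thm-up}.

\begin{proof}[Proof of Corollary \ref{cor}]
In the range of (a) we have $2s-1\leq2s/d$, so Theorem \ref{thm-up} matches \eqref{knapp}. In the range of (b), both $\frac{2s}{d-2}$ and $\frac{4s-2}{d-3}$ are smaller than $\min\{2s-1,1\}$, so Theorem \ref{thm-low} with $m=2$ contradicts \eqref{conj}.

For (c), the upper bound is Theorem \ref{thm-up}. For the lower bound, take $m=\lceil2s\rceil+1$. Then $d-m>d-2s-2\geq2s+1$. It follows that $m\leq d-3$ and $(m-2s)(d-m)\geq2s$. The last inequality means that $\kappa_m(s)=\frac{2s}{d-m}$, and this is less than $\frac{2s}{d-2s-2}<1$.
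\end{proof}

\begin{thebibliography}{99}

\bibitem{BBCR} J. A. Barcel\'o, J. Bennett, A. Carbery and K. M. Rogers, \emph{On the dimension of divergence sets of dispersive equations}, Math. Ann. \textbf{349} (2011).

\bibitem{B} J. Bourgain, \emph{A note on the Schr\"odinger maximal function}, J. Anal. Math. \textbf{130} (2016).

\bibitem{BD} J. Bourgain and C. Demeter, \emph{The proof of the $\ell^2$ decoupling conjecture}, Ann. of Math. \textbf{182} (2015).

\bibitem{BG} J. Bourgain and L. Guth, \emph{Bounds on oscillatory integral operators based on multilinear estimates}, Geom. Funct. Anal. \textbf{21} (2011).

\bibitem{CV} A. Carbery and S. I. Valdimarsson, \emph{The endpoint multilinear Kakeya theorem via the Borsuk--Ulam theorem}, J. Funct. Anal. \textbf{264} (2013).

\bibitem{CHL} C.-H. Cho, S. Ham and S. Lee, \emph{Fractal Strichartz estimate for the wave equation}, Nonlinear Anal. \textbf{150} (2017).

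\bibitem{Du} X. Du, \emph{Upper bounds for Fourier decay rates of fractal measures}, J. Lond. Math. Soc. \textbf{102} (2020).

\bibitem{DHL} X. Du, T. L. J. Harris and J. Li, \emph{The divergence set for the wave equation in higher dimensions}, arXiv:2609.19691.

\bibitem{DKWZ} X. Du, J. Kim, H. Wang and R. Zhang, \emph{Lower bounds for estimates of the Schr\"odinger maximal function}, Math. Res. Lett. \textbf{27} (2020).

\bibitem{DZ} X. Du and R. Zhang, \emph{Sharp $L^2$ estimates of the Schr\"odinger maximal function in higher dimensions}, Ann. of Math. \textbf{189} (2019).

\bibitem{EP} D. Eceizabarrena and F. Ponce-Vanegas, \emph{Counterexamples for the fractal Schr\"odinger convergence problem with an intermediate space trick}, Commun. Pure Appl. Anal. \textbf{21} (2022).

\bibitem{G} L. Guth, \emph{The endpoint case of the Bennett--Carbery--Tao multilinear Kakeya conjecture}, Acta Math. \textbf{205} (2010).

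\bibitem{HKL} S. Ham, H. Ko and S. Lee, \emph{Dimension of divergence set of the wave equation}, Nonlinear Anal. \textbf{215} (2022); arXiv:2102.12701.

\bibitem{H1} T. L. J. Harris, \emph{Improved decay of conical averages of the Fourier transform}, Proc. Amer. Math. Soc. \textbf{147} (2019).

\bibitem{H2} T. L. J. Harris, \emph{Maximal inequalities and the decay of Fourier transforms of measures}, arXiv:2603.21474.

\bibitem{K} R. Kaufman, \emph{On Hausdorff dimension of projections}, Mathematika \textbf{15} (1968).

\bibitem{LR} R. Luc\`a and K. M. Rogers, \emph{Average decay of the Fourier transform of measures with applications}, J. Eur. Math. Soc. \textbf{21} (2019).

\bibitem{OW} Y. Ou and H. Wang, \emph{A cone restriction estimate using polynomial partitioning}, J. Eur. Math. Soc. \textbf{24} (2022).

\end{thebibliography}

\end{document}
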